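\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pizu}{$\Pi^0_1$}
\newcommand{\tilings}[1]{\mathcal T(#1)}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\lb}{\mathord{\triangleleft}}
\newcommand{\rb}{\mathord{\triangleright}}

\begin{document}
\title{\pizu{} sets, tilings and a sliding bar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeandel and Vanier proved that for every \pizu{} subset $S$ of
$\{0,1\}^\NN$, the set $S\times\ZZ^2$ is recursively homeomorphic to the set
of tilings of some tileset, minus a computable set of exceptions. We give a
short proof with five explicit local rules, which draw a single bar sliding
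back and forth across a vertical line. Up to translation, there are only
finitely many exceptional tilings.
\end{abstract}

\maketitle

\section*{Introduction}

Tilings of the plane can carry computations. Hanf \cite{Hanf} used this to
build a tileset whose tilings with a prescribed tile at the origin exist but
are never recursive, and Myers \cite{Myers} removed the constraint on the
origin. The tilings of a tileset always form a \pizu{} set, and Simpson
\cite{Simpson} showed that every nonempty \pizu{} set has the Medvedev degree
of a set of tilings.

Jeandel/Vanier \cite{JV11,JV13} obtained a correspondence point by point:
\emph{every \pizu{} set is a set of tilings, up to translations, a recursive
homeomorphism and a computable set of exceptions}. The difficulty lies in the
exceptions, which are the tilings where the start of the computation cannot be
seen. Their solution is to run a Turing machine on a sparse grid. The grid is
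drawn by 40 tiles superimposed with their mirror images, and its degenerate
tilings are catalogued.

Simpler ways to compute with few degenerate tilings have been found since.
Salo/T\"orm\"a \cite{ST12,ST13} run a counter machine inside a cone, with one
layer for each counter, and slow it down by a bouncing signal that allows one
step per sweep. The construction closest to ours is that of T\"orm\"a
\cite{To18}, which follows \cite[Section 3.3]{To15} and was designed to control
Cantor-Bendixson ranks. There a single integer is stored as the distance from a
wall to a pair of heads. The heads have internal states, and separate
procedures to add, to test residues, and to multiply or divide.

The proof given here (theorem~\ref{thm:main}) has no grid, no clock and no
head. We draw two counters back to back as one horizontal bar, write the
current instruction on the whole bar, and perform one step per row. The point
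is that Minsky's two-counter simulation \cite{Minsky} empties the two counters
\emph{in turn}. If the start of the computation cannot be seen, one counter is
infinite and is never emptied, so the instruction changes at most once. Nothing
has to be added to the simulation to control the exceptions, and they form
finitely many orbits.

The other ingredients are known. The coding by prime powers and the
multiplication by transfer between counters are Minsky's. Rational multipliers
on residue classes appear in Conway \cite{Conway}. Guessing a point of $S$ bit
by bit, and using rows with a bounded number of boundaries, come from
\cite{ST13,To18}. The extra prime that forces a computation to have a beginning
is used in \cite{To18}. The only result we use without proof is that counter
machines compute all recursive functions.

After the definitions of section~\ref{S:defs}, we turn a \pizu{} set into a
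program that only multiplies (section~\ref{S:programs}). We draw the runs of
this program in section~\ref{S:tileset}, and conclude in section~\ref{S:main}.

\section{Preliminaries}\label{S:defs}

\subsection{\pizu{} sets and degrees}
A set $S\subseteq\{0,1\}^\NN$ is \pizu{} if, for some recursive set of words
$L$, it consists of the sequences with no prefix in $L$. A map is
\emph{recursive} if one Turing machine computes the image of any point of the
domain, given this point as an oracle. A \emph{recursive homeomorphism} is a
recursive bijection with a recursive inverse. A point and its image then
compute each other, that is, they have the same \emph{Turing degree}.

\subsection{Tilings and SFTs}\label{S:sft}
A \emph{configuration} is a map from $\ZZ^2$ to a finite alphabet, and its
\emph{orbit} is the set of its translates. A \emph{shift of finite type} (SFT)
is the set of configurations avoiding a given finite list of finite patterns. A
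\emph{tileset} $\tau$ is a finite set of unit squares with colored edges, and
$\tilings{\tau}$ is the SFT of its \emph{tilings}, the configurations over
$\tau$ where adjacent edges match.

Any SFT $X$ can be recoded as a tileset. Choose $N\geq2$ so that all forbidden
patterns fit in an $N\times N$ square, and take as tiles the $N\times N$
patterns containing none of them. Color each edge of a tile with the pattern
left after deleting the row or column along the opposite edge. Reading the
$N\times N$ window at each position is then a recursive homeomorphism from $X$
to the set of tilings, and it commutes with translations.

We call a set $O$ of configurations \emph{computable} if
\begin{enumerate}
\item[(i)] $O=\{c_0,c_1,\dots\}$, where $(i,z)\mapsto c_i(z)$ is recursive, and
\item[(ii)] it is decidable whether a finite pattern appears in a member of $O$.
\end{enumerate}
This implies the property checked in \cite{JV13}, namely that $O$ consists of
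countably many recursive configurations. For an SFT, (i) implies (ii). Indeed,
(i) enumerates the patterns that appear. The others can be enumerated too: by
compactness, they are those that cannot be extended to some surrounding square
without creating a forbidden pattern.

\section{\pizu{} sets and multiplicative programs}\label{S:programs}

By a \emph{machine} we mean a finite directed graph, possibly with parallel
edges, where each edge carries a partial map on some set of values. It has an
initial value, and an initial edge $e_0$ whose source has no incoming edge. A
\emph{run} is an infinite path $e_0e_1e_2\dots$ whose maps can be applied one
after the other, starting from the initial value.

In a \emph{counter machine} the values are tuples $(m_1,\dots,m_d)\in\NN^d$,
initially zero. An edge either increments some $m_j$, or decrements it (which
requires $m_j>0$), or tests it (which requires $m_j=0$ and changes nothing). We
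use the following classical fact \cite{SS,Minsky}. For every total recursive
$g:\NN\to\NN$ there is a finite graph of such edges, with an entry vertex and
an exit vertex, such that from the entry with value $(n,0,\dots,0)$ exactly one
edge applies at each step until the exit is reached, with value
$(g(n),0,\dots,0)$. No edge leaves the exit.

In a \emph{multiplicative program} the values are positive integers, initially
$1$. Each edge $e$ carries a map
\[
 n\mapsto\rho_e n,\qquad\text{defined for } n\in\{a_e+kb_e\mid k\in\NN\},
\]
where $\rho_e>1$ is rational and $a_e$, $b_e$, $\rho_ea_e$, $\rho_eb_e$ are
positive integers.

\begin{lemma}\label{lem:program}
Every \pizu{} set $S$ is recursively homeomorphic to the set of runs of a
multiplicative program.
\end{lemma}

\begin{proof}
We first build a counter machine. Let $L$ define $S$, and for a binary word $t$
let $\code{t}$ be the integer written $1t$ in base two. For
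$\varepsilon\in\{0,1\}$, define a total recursive function by
\[
 g_\varepsilon(\code{t}-1)=
 \begin{cases}
  \code{t\varepsilon}&\text{if $t\varepsilon$ has no prefix in $L$,}\\
  0&\text{otherwise.}
 \end{cases}
\]
Take graphs for $g_0$ and $g_1$ and merge their exits into one vertex $h$. Add
an edge from $h$ to each of the two entries, decrementing $m_1$. Add an initial
edge from a new vertex to $h$, incrementing $m_1$.

The only choice this machine has is that of a bit $\varepsilon$ at each visit
to $h$. After choosing the bits of a nonempty word $t$, it returns to $h$ with
$m_1=\code{t}$, unless $t$ has a prefix in $L$, in which case $m_1=0$ and it is
stuck. So the sequence of choices gives a recursive homeomorphism from the runs
to $S$.

Now take distinct primes $p_1,\dots,p_d$ and a larger prime $p$. Represent the
counters after $i$ steps by $n=p^i\,p_1^{m_1}\cdots p_d^{m_d}$, and replace
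\begin{itemize}
\item an increment of $m_j$ by an edge with $(a,b,\rho)=(1,1,pp_j)$,
\item a decrement of $m_j$ by an edge with $(a,b,\rho)=(p_j,p_j,p/p_j)$,
\item a test of $m_j$ by parallel edges $(a,p_j,p)$, one for each
  $a=1,\dots,p_j-1$.
\end{itemize}
When an old edge applies, exactly one of its replacements applies, and it
updates $n$ correctly. Otherwise none applies. Hence the runs of the two
machines correspond bijectively, and recursively in both directions.
\end{proof}

\section{The tileset}\label{S:tileset}

Fix a multiplicative program. We draw the value $n$ as a bar of $n$ cells lying
against a vertical axis. To apply an edge $e$, the bar slides across the axis.
Its rear end moves by $a_e$ cells on the first step and by $b_e$ cells on each
later step, while its front end moves $\rho_e$ times as fast. The rear end
lands exactly on the axis if and only if $n=a_e+kb_e$ for some $k$, and the bar
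then has length $\rho_en$. The next edge sends it back the other way, as in
figure~\ref{fig:bar}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.33]
 \foreach \xa/\xb/\y in {-2/4/2,-6/2/3,-8/3/5,-6/6/6,-4/9/7,-2/12/8}
   {\fill[black!18] (\xa,\y) rectangle (\xb,\y+1);}
 \foreach \xa/\xb/\y in {-1/0/0,0/5/1,-10/0/4,0/15/9}
   {\fill[black!60] (\xa,\y) rectangle (\xb,\y+1);}
 \draw[black!30,very thin] (-12,-2) grid (17,10);
 \draw[very thick] (0,-2) -- (0,10);
 \node at (-7.5,0.5) {$\lb$};
 \node at (11.5,0.5) {$\rb$};
 \foreach \n/\y in {1/0,5/1,10/4,15/9}
   {\node[right] at (17,\y+0.5) {\scriptsize $n=\n$};}
\end{tikzpicture}
\end{center}
\caption{The edges $(a,b,\rho)=(1,1,5)$, $(1,2,2)$ and $(2,2,3/2)$ applied in
succession. Time goes upward. Turns are dark.}
\label{fig:bar}
\end{figure}

For each edge $e$ we have four \emph{labels}. Each label $q$ has two speeds
$(u_q,v_q)$, one for each end of the bar:
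\[
\begin{array}{ll}
 A_e^{\rightarrow}:\ (a_e,\ \rho_ea_e), \qquad&
 A_e^{\leftarrow}:\ (-\rho_ea_e,\ -a_e),\\[3pt]
 B_e^{\rightarrow}:\ (b_e,\ \rho_eb_e), &
 B_e^{\leftarrow}:\ (-\rho_eb_e,\ -b_e).
\end{array}
\]
All speeds are nonzero integers, and $u_q<v_q$. Let $D$ bound their absolute
values. We use the following terms:
\begin{itemize}
\item the labels $A_e^\sigma$, for $\sigma\in\{\rightarrow,\leftarrow\}$, are
  the \emph{turns};
\item the \emph{successors} of $A_e^\sigma$, and also of $B_e^\sigma$, are
  $B_e^\sigma$ and the turns $A_f^{\bar\sigma}$, where $\bar\sigma$ is the
  opposite direction and $f$ is any edge starting where $e$ ends;
\item the \emph{seed} is $s=A_{e_0}^{\rightarrow}$. It is not a successor of
  any label.
\end{itemize}

Each cell $(x,y)$ is marked \emph{west} or \emph{east}, and holds a symbol
$c(x,y)$, which is a label or one of the two blanks $\lb$, $\rb$. Let $X$ be
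the SFT defined by the following local rules.
\begin{enumerate}
\item[(R1)] Vertical neighbors have the same mark, and the right neighbor of an
  east cell is east.
\item[(R2)] Horizontal neighbors read $\lb\lb$, $\lb\rb$, $\rb\rb$, $\lb q$,
  $q\rb$ or $qq$, where $q$ is a label, except that $ss$ is forbidden.
\item[(R3)] The symbols $\lb$ and $A_e^{\rightarrow}$ occur only in west cells,
  and the symbols $\rb$ and $A_e^{\leftarrow}$ only in east cells.
\item[(R4)] If $c(x,y)$ is a label $q$ and $|x'-x|\leq1$, then
  \begin{align*}
   c(x',y)=\lb&\iff c(x'+u_q,y+1)=\lb,\\
   c(x',y)=\rb&\iff c(x'+v_q,y+1)=\rb.
  \end{align*}
\item[(R5)] If $c(x,y)$ is a label other than $s$, then it is a successor of a
  label $c(x',y-1)$ with $|x'-x|\leq D$.
\end{enumerate}

Rule (R1) says that there is an \emph{axis} $w\in\ZZ\cup\{\pm\infty\}$ such
that the west cells are those with $x<w$. Rule (R2) says that for each row $y$
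there are $\ell_y\leq r_y$ in $\ZZ\cup\{\pm\infty\}$ such that the row holds
$\lb$ for $x<\ell_y$, a single label $q_y$ for $\ell_y\leq x<r_y$, and $\rb$
for $x\geq r_y$. If $\ell_y<r_y$, we say that the row has the \emph{bar}
$[\ell_y,r_y)$. A bar labeled $s$ must have length $1$. Rule (R3) then says
that
\begin{equation}\label{eq:axis}
 \ell_y\leq w\leq r_y,\qquad
 r_y=w\ \text{ if } q_y=A_e^{\rightarrow},\qquad
 \ell_y=w\ \text{ if } q_y=A_e^{\leftarrow}.
\end{equation}

\begin{lemma}\label{lem:rows}
A configuration satisfying \textup{(R1)--(R3)} is in $X$ if and only if, for
every row $y$ that has a bar,
\begin{enumerate}
\item[(a)] row $y+1$ has a bar, $q_{y+1}$ is a successor of $q_y$, and
\begin{equation}\label{eq:move}
 \ell_{y+1}=\ell_y+u_{q_y},\qquad r_{y+1}=r_y+v_{q_y},
\end{equation}
where infinite ends remain unchanged;
\item[(b)] row $y-1$ has a bar, unless $q_y=s$.
\end{enumerate}
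\end{lemma}

\begin{proof}
Assume (R4) and (R5). If $\ell_y$ is finite, (R4) with $x=\ell_y$ and
$x'=\ell_y-1,\ \ell_y$ gives the first equality of \eqref{eq:move}. If
$\ell_y=-\infty$, (R4) with $x'=x$ arbitrarily far to the left gives
$\ell_{y+1}=-\infty$. The right end is symmetric. As $u_q<v_q$, row $y+1$ has a
bar of length at least $2$, so $q_{y+1}\neq s$. The rest of (a), and (b),
follow from (R5).

Conversely, \eqref{eq:move} implies (R4). It also puts each cell of the bar of
row $y+1$ within horizontal distance $D$ of the bar of row $y$, so (a) and (b)
imply (R5).
\end{proof}

By (a), every row above a bar has a bar whose label is a successor, hence is
not $s$. So there is no bar below a seed, and \emph{a configuration of $X$
contains at most one seed}. Let $X_0$ be the set of configurations of $X$ with
the seed at $(-1,0)$.

\begin{lemma}\label{lem:seed}
The set $X_0$ is recursively homeomorphic to the set of runs of the program.
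\end{lemma}

\begin{proof}
In a configuration of $X_0$, row $0$ has the bar $[-1,0)$, so $w=0$, and
$\ell_y=r_y=0$ for $y<0$. By lemma~\ref{lem:rows}, such a configuration amounts
to a sequence of labels $s=q_0,q_1,\dots$, each a successor of the previous
one, for which the ends computed by \eqref{eq:move} satisfy \eqref{eq:axis}.

Cut a sequence of successive labels before each turn. This gives blocks
$A_{e_i}^{\sigma_i}(B_{e_i}^{\sigma_i})^{k_i}$, where $e_0e_1\dots$ is a path
and the directions $\sigma_i$ alternate. Consider a block
$A_e^{\rightarrow}(B_e^{\rightarrow})^k$ whose first bar is $[-n,0)$. The left
end increases at each step, so \eqref{eq:axis} requires $k$ to be finite. The
next block then starts with the bar
\[
 [-n+m,\ \rho_em),\qquad\text{where } m=a_e+kb_e.
\]
Its label is some $A_f^{\leftarrow}$, so it satisfies \eqref{eq:axis} if and
only if $n=m$. In that case it equals $[0,\rho_en)$, and the intermediate bars
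also satisfy \eqref{eq:axis}. Blocks going left are symmetric.

Put $n_0=1$ and $n_{i+1}=\rho_{e_i}n_i$. By induction, \eqref{eq:axis} holds on
all rows if and only if all blocks are finite and $n_i=a_{e_i}+k_ib_{e_i}$ for
all $i$. Such integers $k_i$ exist exactly when $e_0e_1\dots$ is a run, and
they are then unique. This is the required bijection. From the run we compute
the $k_i$, and then each row. From the configuration we read $q_y$ in column
$-1$ or $0$, and then the run from the turns.
\end{proof}

\begin{lemma}\label{lem:noseed}
The configurations of $X$ without a seed are recursive and form finitely many
orbits.
\end{lemma}

\begin{proof}
A configuration with no bar is determined by $w$, which is $0$ or $\pm\infty$
after a translation.

In any other configuration without a seed, every row has a bar, by
lemma~\ref{lem:rows}. These bars are infinite, since otherwise their lengths
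would decrease forever as we go down. So by \eqref{eq:move}, either
$\ell_y=-\infty$ for all $y$, or $r_y=+\infty$ for all $y$. We treat the first
case, the second being symmetric.

By \eqref{eq:axis}, a turn $A_e^{\leftarrow}$ requires $w=\ell_y=-\infty$,
whereas a turn $A_e^{\rightarrow}$ requires $w=r_y>-\infty$. As turns alternate
in direction, \emph{at most one row is a turn}. If there is one, translate it
to height $0$. The label $q_y$ is then constant for $y<0$ and constant for
$y>0$, which leaves finitely many possible sequences $(q_y)_{y\in\ZZ}$, all
recursive.

The configuration is computed by \eqref{eq:move} from this sequence, $w$ and
$r_0$. It remains to see that a horizontal translation brings both $w$ and
$r_0$ into $\{0,\pm\infty\}$. This is clear unless both are finite. In that
case there must be a turn, for otherwise $r_y$ would move at a constant nonzero
speed for all $y\in\ZZ$, contradicting $r_y\geq w$. This turn is some
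$A_e^{\rightarrow}$, so $r_0=w$.
\end{proof}

\section{\pizu{} sets and tilings}\label{S:main}

\begin{theorem}\label{thm:main}
Let $S\subseteq\{0,1\}^\NN$ be a \pizu{} set. There are a tileset $\tau_S$ and
a computable set of configurations $O$ such that
$\tilings{\tau_S}\setminus O$ is recursively homeomorphic to $S\times\ZZ^2$.
Moreover, $O$ is a finite union of orbits.
\end{theorem}

\begin{proof}
Let $X$ be the SFT of section~\ref{S:tileset} for the program of
lemma~\ref{lem:program}. Lemmas~\ref{lem:program} and~\ref{lem:seed} give a
recursive homeomorphism $\xi\mapsto c_\xi$ from $S$ to $X_0$. Send
$(\xi,z)\in S\times\ZZ^2$ to the translate of $c_\xi$ by $z$. As the seed is
unique, this is a recursive bijection onto the configurations of $X$ that
contain a seed. Its inverse is recursive: search for the seed to find $z$,
translate back, and recover $\xi$.

Recode $X$ as a tileset $\tau_S$, as in section~\ref{S:sft}, and let $O$ be the
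set of tilings that use no tile containing $s$. Then
$\tilings{\tau_S}\setminus O$ is recursively homeomorphic to $S\times\ZZ^2$. By
lemma~\ref{lem:noseed}, $O$ consists of the translates of finitely many
recursive tilings, so it satisfies (i). It is an SFT, so it also satisfies
(ii).
\end{proof}

\begin{corollary}
If a \pizu{} set $S$ has a recursive point, in particular if it is countable
and nonempty, then $S$ and $\tilings{\tau_S}$ have the same set of Turing
degrees.
\end{corollary}

\begin{proof}
The tilings outside $O$ have exactly the degrees of the points of $S$, and the
tilings in $O$ are recursive. A nonempty countable closed subset of
$\{0,1\}^\NN$ has an isolated point. An isolated point of a \pizu{} set is
recursive: beyond a prefix that isolates it, compactness lets us detect each
wrong next bit in finite time.
\end{proof}

\end{document}
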